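\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\theenumi}{\alph{enumi}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\compl}[1]{\overline{#1}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Quantized chip-firing beyond the complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In quantized chip-firing, edges have real weights, and the gain or loss
of each vertex in a cluster-fire move is rounded down. Backman, Loehr,
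and Warrington studied the complete graph on $b$ non-sink vertices with
weight $a/b$, where $\gcd(a,b)=1$. They proved that every firing class
has a unique $k$-skeletal representative for each $k$. We show that
this remains true when an arbitrary multigraph $Q$ is superimposed on
the complete graph. We identify the firing group, and we count the
$k$-skeletal configurations by the Laplacian characteristic polynomial
of $Q$. We then prove that no further extension is possible: for
arbitrary real weights, the representatives are unique for all $k$ if
and only if the moves are those of a disjoint union of these models and
classical integral ones. In contrast, the duality between superstable
and $0$-skeletal configurations holds for all weights.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This article determines the exact range of validity of the main theorem
of quantized chip-firing. The model is due to Backman, Loehr, and
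Warrington~\cite{BLW}. They define it for all weighted graphs, but
their results on canonical representatives, enumeration, and group
structure concern one family of uniformly weighted complete graphs.

We recall the model and these results in \S\ref{subsec:model}. In
\S\ref{subsec:multi-intro} we extend them to a family of models indexed
by all multigraphs. Section~\ref{subsec:class-intro} states the
converse, and \S\ref{subsec:related} discusses earlier work.

\subsection{Quantized Chip-Firing with Real Weights}
\label{subsec:model}

We use the general setup of~\cite[Remark~18]{BLW}. A \emph{model} has a
set $V=[n]$ of vertices, a sink $0$, real weights $w_{ij}=w_{ji}\geq 0$
for $i,j\in V$ with $w_{ii}=0$, and real sink weights $w_{i0}\geq 1$.
For $S\subseteq V$, write $\compl{S}=V\setminus S$ and
$w(i,S)=\sum_{j\in S}w_{ij}$. We use the same notation for row sums of
other matrices. The \emph{firing vector} $f_S\in\Z^n$ has entries
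\begin{equation}\label{eq:fS}
 f_S(i)=\begin{cases}
 \fl{w_{i0}+w(i,\compl{S})} & \text{if $i\in S$,}\\
 -\fl{w(i,S)} & \text{if $i\notin S$.}
 \end{cases}
\end{equation}
We abbreviate $f_{\{i\}}$ to $f_i$. The indicator vector of $S$ is
$\ones_S$, and we set $\ones=\ones_V$ and $\ee_i=\ones_{\{i\}}$.

A \emph{configuration} is a vector $D\in\Z^n$, with total chip count
$|D|=\sum_i D(i)$. The \emph{cluster-fire move} and the \emph{borrow
move} at $S$ are $\phi_S(D)=D-f_S$ and $\beta_S(D)=D+f_S$. A move is
\emph{legal} if it starts and ends at nonnegative configurations. Thus
$S$ \emph{can fire} in $D\geq 0$ when $D(i)\geq f_S(i)$ for all
$i\in S$. Let $\Lambda$ be the lattice generated by the vectors $f_S$.
The elements of the \emph{firing group} $\mcG=\Z^n/\Lambda$ are called
\emph{classes}, and $D\approx D'$ means $D-D'\in\Lambda$.

Fix an integer $k\geq 0$. A configuration $D$ is \emph{$k$-stable} if
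$D\geq 0$ and no set $S$ with $0<|S|\leq k+1$ can fire in $D$. It is
\emph{$k$-skeletal} if it is $k$-stable and $\beta_T(D)$ is not
$k$-stable for any $T\neq\varnothing$. For $k\geq n-1$ these two
notions agree, and such a $D$ is \emph{superstable}. A
\emph{superstabilization} of $D\geq 0$ is a superstable configuration
reached from $D$ by legal cluster-fire moves.

Suppose that $n=b$, all $w_{i0}=1$, and $w_{ij}=a/b$ for all $i\neq j$,
where $a$ and $b$ are coprime. Theorems~5 and~9 of~\cite{BLW} state that
for each $k$, every class contains exactly one $k$-skeletal
configuration. They also state that $\mcG\cong\Z_a^{b-1}$, that the
$k$-skeletal configurations form $\frac{1}{a+b}\binom{a+b}{a}$ orbits
under $S_b$, and that superstable configurations are dual to
$0$-skeletal ones.

\subsection{Rational Chip-Firing on Multigraphs}
\label{subsec:multi-intro}

Let $a,b$ be coprime positive integers. Let $Q$ be any loopless
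multigraph on $[b]$, possibly disconnected, with $q_{ij}$ edges between
$i$ and $j$. The \emph{$(Q,a)$-model} has vertex set $[b]$ and weights
\[ w_{i0}=1,\qquad w_{ij}=q_{ij}+\frac{a}{b}\quad (i\neq j). \]
Let $L$ be the Laplacian matrix of $Q$, with eigenvalues
$0=\lambda_1\leq\cdots\leq\lambda_b$, and put $M=L+aI$. For an
automorphism $\pi$ of $Q$, let $M_\pi$ be the restriction of $M$ to the
vectors fixed by $\pi$.

\begin{theorem}\label{thm:multi}
In the $(Q,a)$-model, the following statements hold for every $k\geq0$.
\begin{enumerate}
\item Each class contains exactly one $k$-skeletal configuration. It has
 more chips than any other $k$-stable configuration in the class, and it
 can be reached by legal moves from every nonnegative configuration in
 the class.
\item The firing group is $\Z^b/(M\Z^b+\Z\ones)$. The number of
 $k$-skeletal configurations is
 \[ \frac{\det M}{a}=\prod_{i=2}^{b}(a+\lambda_i)
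   =\sum_F a^{\kappa(F)-1}, \]
 where $F$ runs over the rooted spanning forests of $Q$ and $\kappa(F)$
 is the number of trees in $F$.
\item An automorphism $\pi$ of $Q$ fixes exactly $(\det M_\pi)/a$
 configurations that are $k$-skeletal. Hence a group $\Gamma$ of
 automorphisms of $Q$ has
 $\frac{1}{a|\Gamma|}\sum_{\pi\in\Gamma}\det M_\pi$ orbits on the
 $k$-skeletal configurations.
\end{enumerate}
\end{theorem}

When $Q$ has no edges, $M=aI$ and we recover the group and the counts
of~\cite{BLW}. In that case the superstable configurations are the
rational parking functions of~\cite{ALW}. When $a=1$, they are the
$G$-parking functions of~\cite{PS}, where $G$ is the cone over $Q$. So
Theorem~\ref{thm:multi} provides a common generalization of these two
families.

\begin{example}
Take $a=2$ and $b=3$, and let $Q$ have the single edge $\{1,2\}$. The
eigenvalues of $L$ are $0,0,2$, so there are $2\cdot 4=8$ classes. The
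map $D\mapsto D(1)+3D(2)+4D(3)$ induces an isomorphism $\mcG\cong\Z_8$.
Listed by their images $0,1,\ldots,7$, the superstable configurations
are
\[ 000,\quad 100,\quad 200,\quad 010,\quad 001,\quad 101,\quad
   020,\quad 011. \]
\end{example}

\subsection{Classification of the Models with Unique Representatives}
\label{subsec:class-intro}

Call a model \emph{integral} if all of its weights are integers. We say
that a model \emph{splits} into given models on the blocks
$V_1,\ldots,V_r$ of a partition of $V$ if, for all $S$ and $t$, the
restriction of $f_S$ to $V_t$ is the firing vector of $S\cap V_t$ in the
model on $V_t$. This is a condition on the moves, since a small change
in the weights need not change any firing vector.

\begin{theorem}\label{thm:class}
For a model with arbitrary real weights, the following are equivalent.
\begin{enumerate}
\item Every nonnegative configuration has a unique superstabilization.
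\item Each class contains exactly one superstable configuration.
\item Each class contains exactly one $0$-skeletal configuration.
\item For every $k$, each class contains exactly one $k$-skeletal
 configuration.
\item The model splits into integral models and $(Q,a)$-models.
\end{enumerate}
\end{theorem}

In (e), the multigraph $Q$ and the integer $a$ may vary from block to
block. For the uniformly weighted graphs of~\cite[\S2]{BLW}, the
criterion takes the following form.

\begin{corollary}\label{cor:uniform}
Let $G$ be a simple graph on $[n]$. Give each edge of $G$ the same real
weight $m>0$, and give each sink edge the same integer weight $c\geq 1$.
The conditions of Theorem~\ref{thm:class} hold if and only if every
connected component $H$ of $G$ has one of these properties:
\begin{enumerate}
\item $\deg(i)(m-\fl{m})<1$ for every vertex $i$ of $H$;
\item $c=1$, $H$ is a complete graph on some number $b$ of vertices, and
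 there is a positive integer $a$ coprime to $b$ with
 $\fl{sm}=\fl{sa/b}$ for $0<s<b$.
\end{enumerate}
\end{corollary}

One part of the theorem of~\cite{BLW} needs no hypothesis on the
weights. Define $D_{\max}(i)=f_i(i)-1$ for $i\in V$.

\begin{theorem}\label{thm:dual}
In every model, $D\mapsto D_{\max}-D$ is a bijection from the
superstable configurations to the $0$-skeletal configurations.
\end{theorem}

We prove Theorem~\ref{thm:dual} in \S\ref{sec:general},
Theorem~\ref{thm:multi} in \S\ref{sec:multi}, and
Theorem~\ref{thm:class} and its corollary in \S\ref{sec:class}.
Section~\ref{sec:var} treats three refinements. First, we ask whether
uniqueness for a single intermediate value of $k$ already implies the
conditions of Theorem~\ref{thm:class}. We prove this when all sink
weights are at least $2$, and for uniformly weighted complete graphs
with unit sink weights; we do not settle it in general. Second, we
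extend the uniqueness theorem of~\cite{BLW} to all hereditary families
of firing sets. Third, we show that for general weights the number of
$k$-skeletal configurations can depend on $k$.

\subsection{Related Prior Work}
\label{subsec:related}

For integral models, uniqueness of representatives is a theorem of
Backman~\cite{Backman} and of Caracciolo, Paoletti, and
Sportiello~\cite{CPS}, who allow any hereditary family of firing sets.
The $k$-skeletal terminology comes from~\cite{BCLMOW}, which treats
complete graphs with real chip counts and no rounding. The closest work
is~\cite{BLW}. Besides the results quoted above, it gives an example of
a graph on which superstabilization is not unique.

The proofs in~\cite{BLW} encode a configuration as a lattice path and
interpret borrowing as a cyclic shift. This relies on the symmetry of
the complete graph, which is absent here. We instead examine the set
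where a firing script is largest, as in the classical uniqueness proof
for reduced divisors~\cite{BN}. The parameter $s$ in
\S\ref{subsec:borrow} plays the role of the level of a lattice point
in~\cite{BLW}. Our proof of duality fires a maximal legal set, an idea
from Dhar's burning algorithm~\cite{Dhar}.

Gaydarov and Hopkins~\cite{GH} classified the sets of $G$-parking
functions that are also sets of vector parking functions. Floor
functions appear in a different duality, for chip-firing pairs,
in~\cite{BKOTX}. The Laplacian characteristic polynomial also gives the
orders of the critical groups of iterated cones~\cite{BMZ,GP}.

\section{General Properties of the Model}
\label{sec:general}

The weights are arbitrary throughout this section.

\subsection{Firing Vectors and Existence of Representatives}

Part (a) of the next lemma is~\cite[Proposition~12 and Remark~18]{BLW}.

\begin{lemma}\label{lem:basic}
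Let $A,B,S\subseteq V$.
\begin{enumerate}
\item If $S\neq\varnothing$, then $|f_S|>0$.
\item If $A$ and $B$ are disjoint, then every entry of
 $f_A+f_B-f_{A\cup B}$ is $0$ or $1$.
\item If $i\in A\subseteq S$, then $f_A(i)\geq f_S(i)\geq 1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $i\in S$ we have $f_S(i)>w(i,\compl{S})$, since $w_{i0}\geq 1$. For
$j\notin S$ we have $f_S(j)\geq -w(j,S)$. Summing these and using the
symmetry of $w$ gives (a). Each entry in (b) has the form
$\fl{x+y}-\fl{x}-\fl{y}$. At $j\notin A\cup B$, take $x=w(j,A)$ and
$y=w(j,B)$. At $i\in A$, take $x=w_{i0}+w(i,\compl{A\cup B})$ and
$y=w(i,B)$; the case $i\in B$ is symmetric. Part (c) is immediate
from~\eqref{eq:fS}.
\end{proof}

\begin{lemma}\label{lem:exist}
Fix $k\geq 0$.
\begin{enumerate}
\item Every $D\geq 0$ has a superstabilization.
\item Every $k$-stable configuration can be converted to a $k$-skeletal
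 one by legal borrow moves.
\item Every class contains a $k$-skeletal configuration.
\item Any two nonnegative configurations in the same class are connected
 by legal moves.
\end{enumerate}
\end{lemma}
\begin{proof}
Firing a nonempty set lowers the total chip count, which proves (a).
Borrowing raises it, and every $k$-stable $D$ satisfies
$0\leq D\leq D_{\max}$. So we can pass from one $k$-stable configuration
to another by borrowing only finitely many times, which proves (b).
Since $f_V\geq\ones$, each class has a nonnegative member, and (c)
follows from (a) and (b). For (d), take any sequence of moves from $D$
to $D'$. Adding a large multiple $Nf_V$ to all of its configurations
makes every move legal. Repeating the legal move $\beta_V$ connects $D$
to $D+Nf_V$ and $D'$ to $D'+Nf_V$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dual}}

The $0$-stable configurations form the box
$X=\{D:0\leq D\leq D_{\max}\}$, which is preserved by
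$D\mapsto D_{\max}-D$. Also $\beta_T(D_{\max}-D)=D_{\max}-\phi_T(D)$.
Hence, for $D\in X$, the configuration $D_{\max}-D$ is $0$-skeletal if
and only if $\phi_T(D)\notin X$ for all $T\neq\varnothing$. This
condition certainly holds if $D$ is superstable.

Suppose $D\in X$ is not superstable, and let $T\neq\varnothing$ be
maximal among the sets that can fire in $D$. Then $\phi_T(D)\geq 0$, and
$\phi_T(D)(i)<D(i)$ for $i\in T$. For $j\notin T$, the set $T\cup\{j\}$
cannot fire. By Lemma~\ref{lem:basic}(c), this forces
$D(j)<f_{T\cup\{j\}}(j)$. Lemma~\ref{lem:basic}(b) now gives
\[ \phi_T(D)(j)<f_{T\cup\{j\}}(j)-f_T(j)\leq f_j(j). \]
So $\phi_T(D)\in X$, and $D_{\max}-D$ is not $0$-skeletal. \qed

\section{\texorpdfstring{$k$}{k}-Skeletal Configurations on Multigraphs}
\label{sec:multi}

In this section we fix a $(Q,a)$-model and an integer $k\geq0$. We write
$V=[b]$ and $m=a/b$. Call a set $A\subseteq V$ \emph{small} if
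$0<|A|\leq k+1$.

\subsection{The Firing Lattice}

For nonempty $S\subseteq V$, define
\[ \eps(S)=\lceil m|S|\rceil-1,\qquad \tau(S)=m|S|-\eps(S). \]
Then $0<\tau(S)\leq 1$, while $\eps$ is nonnegative and weakly
increasing in $|S|$. By coprimality, $m|S|$ is an integer only for
$S=V$. So $\eps(S)=\fl{m|S|}$ for $S\neq V$, and \eqref{eq:fS} becomes
\begin{equation}\label{eq:entries}
\begin{aligned}
 f_S(i)&=q(i,\compl{S})+a-\eps(S)=w(i,\compl{S})+\tau(S)
   &&\text{for $i\in S$,}\\
 f_S(j)&=-q(j,S)-\eps(S) &&\text{for $j\notin S$.}
\end{aligned}
\end{equation}
In vector form, $f_S=M\ones_S-\eps(S)\ones$. Since $f_V=\ones$, we
conclude that
\begin{equation}\label{eq:lattice}
 \Lambda=M\Z^b+\Z\ones.
\end{equation}
Note also that $A$ can fire in $D\geq0$ if and only if
$D(i)>w(i,\compl{A})$ for all $i\in A$.

\subsection{Analysis of Borrow Moves}
\label{subsec:borrow}

Fix a $k$-stable configuration $E$. For real $s>0$, call a nonempty set
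$T$ \emph{$s$-poor} if every small $A\subseteq T$ contains a vertex $i$
with
\begin{equation}\label{eq:poor}
 E(i)+s\leq w(i,T\setminus A).
\end{equation}
An $s$-poor set is $s'$-poor for $0<s'\leq s$. It is not small, since
\eqref{eq:poor} fails for $A=T$. When $s=\tau(T)$,
inequality~\eqref{eq:poor} says that
$\beta_T(E)(i)\leq w(i,\compl{A})$, that is, $\beta_T(E)(i)<f_A(i)$.
By~\eqref{eq:entries}, this is equivalent to
\begin{equation}\label{eq:poor-int}
 E(i)+\eps(A)<q(i,T\setminus A)+\eps(T).
\end{equation}

\begin{lemma}\label{lem:borrow}
Suppose $T$ is $\tau(T)$-poor and $E(j)\geq\fl{w(j,T)}$ for all
$j\notin T$. Then $\beta_T(E)$ is $k$-stable.
\end{lemma}
\begin{proof}
The second hypothesis gives $\beta_T(E)\geq 0$. Suppose a small set $A$
can fire in $\beta_T(E)$. The first hypothesis shows that
$B=A\setminus T$ is nonempty. For $j\in B$ we have
$E(j)\geq f_A(j)-f_T(j)$, and $\compl{B}\subseteq\compl{A}\cup T$.
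Therefore
\begin{equation}\label{eq:mixed}
 E(j)\geq q(j,\compl{B})+a-\eps(A)+\eps(T).
\end{equation}
Since $A$ is small and $T$ is not, $\eps(T)\geq\eps(A)$. So
$E(j)\geq f_B(j)$ for all $j\in B$, contradicting the $k$-stability of
$E$.
\end{proof}

\begin{lemma}\label{lem:enlarge}
The configuration $E$ is not $k$-skeletal in either of these cases:
\begin{enumerate}
\item some set is $1$-poor;
\item $m(k+1)<1$, and some set $T$ is $\tau(T)$-poor.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $T$ be a maximal $1$-poor set. Suppose that $E(j)<\fl{w(j,T)}$
for some $j\notin T$. Then $T\cup\{j\}$ is $1$-poor. Indeed, the vertex
$j$ satisfies~\eqref{eq:poor} for $A=\{j\}$. For any other small
$A\subseteq T\cup\{j\}$, we can use the vertex that
satisfies~\eqref{eq:poor} for the subset $A\setminus\{j\}$ of $T$. This
contradicts maximality. Since $\tau(T)\leq 1$, Lemma~\ref{lem:borrow}
applies to $T$.

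(b) Here $\eps(A)=0$ for every small $A$. By~\eqref{eq:poor-int}, a
nonempty set $T$ is $\tau(T)$-poor if and only if every small
$A\subseteq T$ contains a vertex $i$ with
$E(i)<q(i,T\setminus A)+\eps(T)$. Take $T$ maximal with this property.
Suppose that $E(j)<\fl{w(j,T)}=q(j,T)+\eps(T)$ for some $j\notin T$.
Since $\eps(T\cup\{j\})\geq\eps(T)$, the argument in (a) shows that
$T\cup\{j\}$ has the property too. So there is no such $j$, and
Lemma~\ref{lem:borrow} applies again.
\end{proof}

\subsection{Uniqueness of Representatives}

\begin{prop}\label{prop:top}
Let $E\neq E'$ be $k$-stable configurations with $E\approx E'$ and
$|E'|\geq|E|$. Then $E$ is not $k$-skeletal.
\end{prop}
\begin{proof}
By~\eqref{eq:lattice}, we can write $E'=E+Mx-u\ones$ with $x\in\Z^b$ and
$u\in\Z$. Since $M\ones=a\ones$, we may assume that the largest entry of
$x$ is $1$. Let $T=\{i:x(i)=1\}$ and $z=\ones_T-x$. Then $z\geq 0$, and
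$z$ vanishes on $T$. Put $s=m|T|-u$. Each column of $M$ sums to $a$, so
\[ 0\leq|E'|-|E|=a|x|-bu=b(s-m|z|). \]
Thus $s\geq m|z|\geq 0$. If $s=0$, then $z=0$ and $m|T|=u$ is an
integer. This gives $T=V$, $u=a$, and $E'=E$. Hence $s>0$.

For $i\in T$ we have $(Mz)(i)\leq 0$, and so
\[ E'(i)\geq E(i)+q(i,\compl{T})+a-u=E(i)+w(i,\compl{T})+s. \]
As $E'$ is $k$-stable, each small $A\subseteq T$ contains a vertex $i$
with $E'(i)\leq w(i,\compl{A})$. Therefore $T$ is $s$-poor for $E$. If
$s\geq 1$, we are done by Lemma~\ref{lem:enlarge}(a).

Assume $s<1$. Then $u=\eps(T)$, $s=\tau(T)$, and $E'=\beta_T(E)-Mz$. If
$z=0$, then $\beta_T(E)=E'$ is $k$-stable, and we are done. Otherwise,
let $Z$ be the set where $z$ attains its maximum. It is disjoint from
$T$, and for $j\in Z$ we have
\begin{equation}\label{eq:Z}
 E(j)\geq\beta_T(E)(j)\geq (Mz)(j)\geq a+q(j,\compl{Z})\geq f_Z(j).
\end{equation}
So $Z$ can fire in $E$, which forces $|Z|>k+1$. Now
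$m(k+1)<m|z|\leq s<1$, and Lemma~\ref{lem:enlarge}(b) applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:multi}}

Part (a) follows from Proposition~\ref{prop:top} and
Lemma~\ref{lem:exist}.

For (c), let $P$ be the lattice of vectors in $\Z^b$ fixed by $\pi$.
The automorphism $\pi$ preserves $\Lambda$ and permutes the $k$-skeletal
configurations. By (a), a $k$-skeletal configuration is therefore fixed
by $\pi$ if and only if its class meets $P$. The number of such classes
is the index of $P\cap\Lambda$ in $P$. If $Mx+u\ones\in P$, then
$x\in P$, because $M$ is invertible and commutes with $\pi$. So
$P\cap\Lambda=MP+\Z\ones$. The group $P/MP$ has order $\det M_\pi$. The
element $\ones$ has order $a$ in this group, since the equation
$Mx=u\ones$ has the unique solution $x=(u/a)\ones$. Thus the index is
$(\det M_\pi)/a$. The orbit count follows from Burnside's lemma.

In (b), the group is given by~\eqref{eq:lattice}, and the count
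$(\det M)/a$ is the case of (c) where $\pi$ is the identity. Finally,
join a new vertex to each vertex of $Q$ by $a$ parallel edges. The
Matrix-Tree Theorem for this graph gives $\det M=\sum_F a^{\kappa(F)}$.
\qed

\section{Models with Unique Representatives}
\label{sec:class}

We return to arbitrary weights. In \S\ref{subsec:easy} we reduce
Theorem~\ref{thm:class} to the implication (b)$\Rightarrow$(e). To prove
that implication, we locate the blocks in \S\ref{subsec:null} and
determine the rounding on each block in \S\ref{subsec:round}.

\subsection{First Implications}
\label{subsec:easy}

The next result is a special case of the theorem of~\cite{Backman,CPS};
see also~\cite[\S1.2]{BCLMOW}. We include the short proof.

\begin{prop}\label{prop:integral}
In an integral model, each class contains exactly one $k$-skeletal
configuration for every $k\geq 0$.
\end{prop}
\begin{proof}
Here $f_S=\sum_{i\in S}f_i$. Suppose $E\neq E'$ are $k$-skeletal and
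$E'=E+\sum_i x(i)f_i$ with $x\in\Z^n$. Exchanging $E$ and $E'$ if
necessary, assume that $x$ has a positive entry. On the set $T$ where
$x$ is largest, $E'\geq E+f_T$. Since $E'$ is $k$-stable, each
$A\subseteq T$ with $0<|A|\leq k+1$ contains a vertex $i$ with
$E(i)<w(i,T\setminus A)$. Enlarge $T$ to a maximal set with this last
property. As in Lemma~\ref{lem:enlarge}(a), we get $E(j)\geq w(j,T)$ for
all $j\notin T$, so $\beta_T(E)\geq 0$. Some $A$ with $0<|A|\leq k+1$
can fire in $\beta_T(E)$, because $E$ is $k$-skeletal. Then
$B=A\setminus T$ is nonempty, and $E(j)\geq f_A(j)+w(j,T)\geq f_B(j)$
for $j\in B$. This contradicts the $k$-stability of $E$.
\end{proof}

Suppose a model splits into blocks $V_t$. Then $\Lambda$ is the direct
sum of the lattices of the blocks, and $S$ can fire if and only if each
$S\cap V_t$ can fire. So a configuration is $k$-stable if and only if
all of its restrictions to blocks are. The same holds for being
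$k$-skeletal, since $\beta_T$ acts on $V_t$ as $\beta_{T\cap V_t}$.
Theorem~\ref{thm:multi} and Proposition~\ref{prop:integral} now give
(e)$\Rightarrow$(d) in Theorem~\ref{thm:class}.

Clearly (d) implies (b), and (b) implies (a). If (a) holds, then a legal
move does not change the superstabilization, so (b) follows from
Lemma~\ref{lem:exist}(d). Finally, the map $D\mapsto D_{\max}-D$
permutes the classes, so (b) and (c) are equivalent by
Theorem~\ref{thm:dual}.

\subsection{Null Sets}
\label{subsec:null}

Call $C\subseteq V$ \emph{null} if $\ones_C\in\Lambda$. Call $C$
\emph{light} if $f_C(i)=1$ for all $i\in C$, which means
$w_{i0}+w(i,\compl{C})<2$ for all $i\in C$. Repeated use of
Lemma~\ref{lem:basic}(b) gives the following fact.
\begin{itemize}
\item[(N)] If $T_1,\ldots,T_r$ are pairwise disjoint with union $U$,
 then $f_{T_1}+\cdots+f_{T_r}-f_U$ is a sum of indicator vectors of null
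 sets. In particular, it is nonnegative.
\end{itemize}

\begin{lemma}\label{lem:once}
Suppose that legally firing the nonempty sets $T_1,\ldots,T_r$ in order
converts $\ones_B$ to a configuration that vanishes on $B$. Then these
sets partition $B$, and $B$ is light.
\end{lemma}
\begin{proof}
Assume inductively that $T_1,\ldots,T_t$ are pairwise disjoint with
union $U$. By (N), the configuration $D_t$ reached after $t$ moves
satisfies $0\leq D_t\leq\ones_B-f_U$. Since $f_U\geq 1$ on $U$, we see
that $U\subseteq B$, that $U$ is light, and that $D_t$ vanishes on $U$.
A vertex with no chips cannot take part in a legal firing, so $T_{t+1}$
is disjoint from $U$ if $t<r$. This completes the induction. A vertex
that never fires never loses a chip, so $U=B$ when $t=r$.
\end{proof}

\emph{For the rest of \S\ref{subsec:null}, assume that each class
contains exactly one superstable configuration.}

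\begin{lemma}\label{lem:null}
If $C$ is null, then $f_C=\ones_C$. That is, $C$ is light and
$w(j,C)<1$ for all $j\notin C$.
\end{lemma}
\begin{proof}
The zero configuration is superstable, so it is the superstabilization
of $\ones_C$. By Lemma~\ref{lem:once}, $C$ is light and
$\ones_C=f_{T_1}+\cdots+f_{T_r}$ for a partition $T_1,\ldots,T_r$ of
$C$. In particular, every null set is light.

By (N), the vector $\ones_C-f_C$ is a sum of indicator vectors of null
sets. It vanishes on $C$ and equals $\fl{w(j,C)}$ at $j\notin C$. So if
$w(j,C)\geq 1$ for some $j\notin C$, then $j$ lies in a null set $C'$
disjoint from $C$. But then $w_{j0}+w(j,\compl{C'})\geq 2$, and $C'$ is
not light.
\end{proof}

\begin{lemma}\label{lem:diff}
If $C_1$ and $C_2$ are null, then so is $C_1\setminus C_2$. Consequently,
the minimal nonempty null sets are pairwise disjoint, and every null set
is a union of them.
\end{lemma}
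\begin{proof}
Let $B_1=C_1\setminus C_2$ and $B_2=C_2\setminus C_1$. Then
$\ones_{B_1}\approx\ones_{B_2}$, so these configurations have the same
superstabilization $D$. By Lemma~\ref{lem:null}, firing a subset of a
null set sends no chips outside that null set. Hence $D$ is supported on
$C_1$, and likewise on $C_2$. In particular, $D$ vanishes on $B_1$. By
Lemma~\ref{lem:once}, only subsets of $B_1$ fire on the way from
$\ones_{B_1}$ to $D$. A vertex $i\in C_1\cap C_2$ receives nothing from
these moves, because $C_2$ is light and so
$w(i,B_1)\leq w(i,\compl{C_2})<1$. Thus $D=0$, and $B_1$ is null.

If two distinct minimal nonempty null sets met, their difference would
be a smaller nonempty null set. The last assertion follows by removing
one minimal null set at a time.
\end{proof}

\subsection{Rounding on a Minimal Null Set}
\label{subsec:round}

The next lemma is the source of the coprimality condition. It uses the
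symmetry of the weights in an essential way.

\begin{lemma}\label{lem:average}
Let $C$ be a set of size $b$, let $(\theta_{ij})_{i,j\in C}$ be a real
symmetric matrix, and let $a$ be an integer. Suppose integers $\rho(S)$
are given for the nonempty proper subsets $S$ of $C$, with
\[ \rho(S)+\rho(C\setminus S)=a-1\qquad\text{and}\qquad
 \fl{\theta(i,S)}=\rho(S)\quad\text{for all $i\in C\setminus S$.} \]
Then $\gcd(a,b)=1$, and $\rho(S)=\fl{a|S|/b}$ for all such $S$.
\end{lemma}
\begin{proof}
For a small $\eta>0$, put $p_{ij}=\theta_{ij}+\eta$ for $i\neq j$, and
choose $p_{ii}$ so that each row of $p$ sums to $a$. We claim that
\[ \rho(S)<p(i,S)<\rho(S)+1 \]
for every $i\in C$ and every nonempty proper subset $S$. For $i\notin S$
this holds once $\eta$ is small enough. For $i\in S$ it follows from the
same bounds for $C\setminus S$, since $p(i,S)=a-p(i,C\setminus S)$.

The matrix $p$ is symmetric, so each of its columns also sums to $a$.
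Averaging over $i\in C$ gives $\rho(S)<a|S|/b<\rho(S)+1$. This proves
the formula for $\rho$. It also shows that $as/b$ is not an integer for
$0<s<b$, so $\gcd(a,b)=1$.
\end{proof}

Write $w_{ij}=q_{ij}+\theta_{ij}$ with $q_{ij}=\fl{w_{ij}}$, and set
$\delta_S=\sum_{j\in S}f_j-f_S$. From~\eqref{eq:fS} we compute
\begin{equation}\label{eq:delta}
 \delta_S(i)=\begin{cases}
 \fl{w_{i0}+\theta(i,V)}-\fl{w_{i0}+\theta(i,\compl{S})}
   &\text{if $i\in S$,}\\
 \fl{\theta(i,S)}&\text{if $i\notin S$.}
 \end{cases}
\end{equation}

\begin{lemma}\label{lem:block}
Assume that each class contains exactly one superstable configuration.
Let $C$ be a minimal nonempty null set, and let $b=|C|$. For $i\in C$,
define $\sigma_i=w_{i0}-1+w(i,\compl{C})$. There is a positive integer
$a$ coprime to $b$ such that, for all $i\in C$ and
$B\subseteq C\setminus\{i\}$,
\begin{equation}\label{eq:sandwich}
 \fl{\theta(i,B)}=\fl{\sigma_i+\theta(i,B)}=\fl{a|B|/b}.
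\end{equation}
\end{lemma}
\begin{proof}
Since $C$ is light, $0\leq\sigma_i<1$, and $q_{ij}=0$ for $i\in C$ and
$j\notin C$. By (N) and Lemma~\ref{lem:diff}, each $\delta_S$ is
constant on $C$. For $S\subseteq C$, call this constant $\rho(S)$, and
put $a=\rho(C)+1\geq1$. Taking $S=C$ in~\eqref{eq:delta} gives
$\fl{\sigma_i+\theta(i,C)}=a-1$. Taking $S=B$ and $S=C\setminus B$ then
gives
\begin{equation}\label{eq:two}
 \fl{\theta(i,B)}=\rho(B),\qquad
 \fl{\sigma_i+\theta(i,B)}=a-1-\rho(C\setminus B).
\end{equation}

Partition $C$ into nonempty sets $S$ and $S'$. For $i\in S$,
equations~\eqref{eq:two} show that $f_S(i)=q(i,S')+a-\rho(S)$ and
$f_{S'}(i)=-q(i,S')-\rho(S')$. The symmetric formulas hold on $S'$, and
both firing vectors vanish outside $C$ by Lemma~\ref{lem:null}. Hence
\[ f_S+f_{S'}=\bigl(a-\rho(S)-\rho(S')\bigr)\ones_C. \]
Since $f_C=\ones_C$, the coefficient is $1$ or $2$ by
Lemma~\ref{lem:basic}(b).

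Suppose it is $2$. Let $D$ equal $f_S-\ones$ on $S$ and $0$ elsewhere.
Let $D'$ equal $f_{S'}-\ones$ on $S'$ and $0$ elsewhere. Both are
superstable by Lemma~\ref{lem:basic}(c). The relation
$f_S+f_{S'}=2\cdot\ones_C$ gives $D-D'=f_S-\ones_C$. This vector lies in
$\Lambda$ and is negative on $S'$. So one class contains two superstable
configurations, contrary to assumption.

Therefore $\rho(S)+\rho(S')=a-1$ for every such partition. Now
Lemma~\ref{lem:average} and~\eqref{eq:two} give $\gcd(a,b)=1$
and~\eqref{eq:sandwich} for $B\neq\varnothing$. For $B=\varnothing$, all
three terms in~\eqref{eq:sandwich} are $0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:class}}
\label{subsec:finish}

It remains to show that (b) implies (e). Our blocks are the minimal
nonempty null sets, together with the set $R$ of vertices that lie in no
null set.

Let $i\in R$. By (N), $\delta_S(i)=0$ for all $S$. So $f_S(i)=-q(i,S)$
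if $i\notin S$, and $f_S(i)=f_i(i)-q(i,S)$ if $i\in S$. The case $S=V$
gives $f_i(i)=\fl{w_{i0}}+q(i,V)$. Moreover, $q_{ij}=0$ for $j\notin R$,
because null sets are light. Thus the restriction of $f_S$ to $R$ is the
firing vector of $S\cap R$ in the integral model with weights $q_{ij}$
and $\fl{w_{i0}}$.

Now let $i\in C$, with $C$, $a$, and $b$ as in Lemma~\ref{lem:block}.
Let $S\subseteq V$ be arbitrary. If $i\notin S$, put $B=C\cap S$. Then
$w(i,S)=q(i,B)+\theta(i,B)+\sigma$ for some $\sigma\in[0,\sigma_i]$,
and~\eqref{eq:sandwich} gives
\[ f_S(i)=-q(i,B)-\fl{a|B|/b}. \]
If $i\in S$, put $B=C\setminus S$. Then
$w_{i0}+w(i,\compl{S})=1+q(i,B)+\theta(i,B)+\sigma$ for some
$\sigma\in[0,\sigma_i]$, so
\[ f_S(i)=1+q(i,B)+\fl{a|B|/b}. \]
These are the entries of the firing vector of $S\cap C$ in the
$(Q,a)$-model on $C$, where $Q$ has edge multiplicities $q_{ij}$. \qed

\subsection{Proof of Corollary~\ref{cor:uniform}}

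The model splits into the components of $G$. A component with
property~(a) has the moves of the integral model with edge weight
$\fl{m}$. A component with property~(b) has the moves of the
$(Q,a)$-model with $Q$ edgeless. So the criterion is sufficient.

For necessity, we use the blocks from \S\ref{subsec:finish}. If
$i\in R$, then $\fl{\theta(i,V)}=\delta_{V\setminus\{i\}}(i)=0$. If $i$
lies in a minimal null set $C$, then~\eqref{eq:sandwich} gives
\begin{equation}\label{eq:all-B}
 \fl{\theta(i,B)}=\fl{a|B\cap C|/b}\qquad
 \text{for all $B\subseteq V\setminus\{i\}$.}
\end{equation}
So the inequality in~(a) holds at $i$ unless $i$ lies in a minimal null
set $C$ with $\fl{a(b-1)/b}\geq1$. It suffices to show that any such $C$
is a component with property~(b).

We have $c=1$ since $C$ is light. Choose $s$ with $0<s<b$ and
$\fl{as/b}>\fl{a(s-1)/b}$. If $i,j\in C$ were distinct and nonadjacent,
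take an $s$-element set $B\subseteq C\setminus\{i\}$ containing $j$.
Removing $j$ from $B$ would change the right side of~\eqref{eq:all-B}
but not the left side. So $C$ is a clique. If $i\in C$ had a neighbor
outside $C$, then replacing one element of an $s$-element set
$B\subseteq C\setminus\{i\}$ by this neighbor would give the same
contradiction. So $C$ is a component. Finally, \eqref{eq:all-B} yields
the identity in~(b), with $a+b\fl{m}$ in place of $a$. \qed

\section{Further Results on \texorpdfstring{$k$}{k}-Skeletal
Configurations}
\label{sec:var}

\subsection{Uniqueness for a Single Value of \texorpdfstring{$k$}{k}}

By Theorem~\ref{thm:class}, uniqueness for $k=0$ or for $k=n-1$ implies
uniqueness for all $k$. For the following two families, any one value of
$k$ suffices.

\begin{prop}\label{prop:single}
Suppose that for some $k\geq0$, each class contains exactly one
$k$-skeletal configuration. Suppose also that either
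\begin{enumerate}
\item $w_{i0}\geq 2$ for all $i$; or
\item $w_{i0}=1$ for all $i$, and all $w_{ij}$ with $i\neq j$ have the
 same value $m$.
\end{enumerate}
Then the conditions of Theorem~\ref{thm:class} hold.
\end{prop}
\begin{proof}
(a) We show that no nonempty set is null. Then every $\delta_S$ is zero,
and the moves are those of an integral model, as for the block $R$ in
\S\ref{subsec:finish}.

Suppose $C\neq\varnothing$ is null. The configuration $\ones_C$ is
$k$-stable, so there is a $k$-stable $E\geq\ones_C$ that is maximal in
the entrywise order. We claim that $E$ is $k$-skeletal. Given
$T\neq\varnothing$, choose $i\in T$. By maximality, some set $A$ with
$i\in A$ and $|A|\leq k+1$ can fire in $E+\ee_i$. For $j\in A\cap T$,
the bounds $w_{j0}\geq 2$ and $\fl{x}+\fl{y}\geq\fl{x+y}-1$ give
\[ \beta_T(E)(j)\geq f_A(j)-1+f_T(j)\geq f_{A\cap T}(j). \]
So $\beta_T(E)$ is not $k$-stable, which proves the claim.

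The configuration $E-\ones_C$ is $k$-stable and lies in the class of
$E$. By Lemma~\ref{lem:exist}(b) and uniqueness,
$\ones_C=f_{T_1}+\cdots+f_{T_r}$ for some nonempty sets $T_t$. Let
$x(j)$ be the number of these sets that contain $j$, and choose $i$ with
$x(i)$ largest. Without rounding, entry $i$ of the sum would be
\[ x(i)w_{i0}+\sum_j w_{ij}\bigl(x(i)-x(j)\bigr)\geq 2x(i). \]
Rounding lowers each of the $x(i)$ terms with $i\in T_t$ by less than
$1$, and it lowers no other term. So this entry exceeds $x(i)\geq 1$, a
contradiction.

(b) We may assume $n\geq2$. For $0<s<n$, put
$N_s=1+\fl{sm}+\fl{(n-s)m}$, which equals $\fl{nm}$ or $\fl{nm}+1$. If
all $N_s$ equal the same integer $a$, apply Lemma~\ref{lem:average} with
$\rho(S)=\fl{|S|m}$. It shows that the moves are those of the
$(Q,a)$-model with $Q$ edgeless.

Otherwise, $N_s$ takes two consecutive values, and $\fl{(n-1)m}\geq 1$.
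For $|S|=s$ we have $f_S=N_s\ones_S-\fl{sm}\ones$. So
$N_s(\ee_i-\ee_j)\in\Lambda$ for all $s,i,j$, and hence
$\ee_i\approx\ee_j$. Permuting a configuration now preserves its class,
so by uniqueness every $k$-skeletal configuration is constant. A
$k$-stable configuration with the largest possible chip count is
$k$-skeletal. Thus there is only one, say $E=t\ones$, and $t\geq 1$
because $\ee_1$ is $k$-stable. The $k$-stable configuration $E-\ee_1$ is
not constant, so $\beta_T(E-\ee_1)$ is $k$-stable for some
$T\neq\varnothing$. This configuration has at least $|E|$ chips, so it
equals $E$. Then $f_T=\ee_1$, which forces $T=\{1\}$ and
$\fl{(n-1)m}=0$, a contradiction.
\end{proof}

We do not know whether the extra hypothesis (a) or (b) can be omitted.

\subsection{Hereditary Families}

Let $\Delta$ be a family of nonempty subsets of $V$ that contains all
singletons and is closed under taking nonempty subsets. Define
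\emph{$\Delta$-stable} and \emph{$\Delta$-skeletal} configurations by
replacing the condition $0<|S|\leq k+1$ with $S\in\Delta$.

\begin{prop}\label{prop:hered}
Consider a $(Q,a)$-model in which $Q$ has no edges or $a>b$. For every
$\Delta$, each class contains exactly one $\Delta$-skeletal
configuration.
\end{prop}
\begin{proof}
Repeat the proof of Theorem~\ref{thm:multi}(a), calling the members of
$\Delta$ small. Lemmas~\ref{lem:exist} and~\ref{lem:enlarge}(a) keep
their proofs, and only two steps need attention.

In Lemma~\ref{lem:borrow}, inequality~\eqref{eq:mixed} gives
$E(j)\geq f_B(j)$ provided that $\eps(A)\leq\eps(T)+\eps(B)$. This is
clear if $A\cap T=\varnothing$. Otherwise
$\eps(A)\leq\eps(A\cap T)+\eps(B)+1$, so it suffices to show that
$\eps(A\cap T)<\eps(T)$. If $Q$ has no edges, this follows
from~\eqref{eq:poor-int} applied to $A\cap T$. If $a>b$, it holds
because $m>1$ and $A\cap T$ is a proper subset of $T$.

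In Proposition~\ref{prop:top}, the final case, where $s<1$ and
$z\neq 0$, cannot occur. If $a>b$, it contradicts $m|z|\leq s$. If $Q$
has no edges, then~\eqref{eq:Z} gives $E(j)\geq a\geq f_j(j)$, so a
single vertex can fire in $E$.
\end{proof}

Unlike in the integral case, uniqueness for all $k$ does not imply
uniqueness for all $\Delta$.

\begin{example}
Take $a=2$ and $b=11$, so that $\eps(S)$ is $1$ for $|S|\geq 6$ and $0$
otherwise. Let $q_{9,10}=1$ and $q_{10,11}=2$, with no other edges. Let
$\Delta$ consist of the singletons and the nonempty subsets of
$A=\{1,2,3,4,5,9\}$. Writing $x^8$ for eight copies of $x$, consider
\[ E=(0^8,0,4,3),\qquad
   E'=\phi_{\{10,11\}}(\beta_{[8]}(E))=(1^8,0,0,0). \]
Both are $\Delta$-stable, and $D_{\max}=(1^8,2,4,3)$.

Suppose $\beta_T(E)$ is $\Delta$-stable with $T\neq\varnothing$. The
bound $\beta_T(E)\leq D_{\max}$ forces $10,11\notin T$ and $|T|\geq 6$.
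Every vertex outside $T$ then loses a chip, so $T=[9]$. But $A$ can fire
in $\beta_{[9]}(E)=(1^8,2,2,2)$. Hence $E$ is $\Delta$-skeletal. Since
$|E'|>|E|$, borrowing from $E'$ leads to a second $\Delta$-skeletal
configuration in the same class.
\end{example}

\subsection{Dependence of the Count on \texorpdfstring{$k$}{k}}

By Theorem~\ref{thm:dual}, every model has as many $0$-skeletal
configurations as superstable ones. This equality does not extend to
intermediate values of $k$.

\begin{example}
Let $n=5$, with unit sink weights and all other weights $5/4$. When a set
of $1,2,3,4,5$ vertices fires, each of its members loses $6,4,3,2,1$
chips, respectively. In the first four cases, each other vertex gains
$1,2,3,5$ chips.

Let $x_1\leq\cdots\leq x_5$ be the entries of $D\geq 0$. Then $D$ is
superstable when $(x_1,\ldots,x_5)\leq(0,1,2,3,5)$, which gives
$6^4+5\cdot 5^3=1921$ configurations. It is $1$-stable when $x_4\leq 3$
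and $x_5\leq 5$, which gives $4^5+10\cdot4^4=3584$ configurations. For a
$1$-stable $D$, the table shows when $\beta_T(D)$ is $1$-stable for some
$T$ of a given size. Sizes $1$ and $2$ never occur.
\begin{center}
\begin{tabular}{clr}\toprule
$|T|$ & condition & number of $D$\\\midrule
$5$ & $x_4\leq 2$, $x_5\leq 4$ & $1053$\\
$4$ & $x_3\leq 1$, $x_5=5$ & $400$\\
$3$ & $x_2=0$, $x_3\leq 2$, $x_4=3$ & $350$\\\bottomrule
\end{tabular}
\end{center}
Only the last two cases overlap, in $80$ configurations. So the number
of $1$-skeletal configurations is $3584-1053-400-350+80=1861$, which is
less than $1921$.
\end{example}

\end{document}
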